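\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\BB}{BB}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\{0,1\}^*}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\begin{center}
{\Large\textbf{Chaitin's problem on consecutive busy beaver numbers}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent\textbf{Abstract.}
Chaitin asked how many bits of advice are needed to compute the $(n+1)$st busy beaver number from the $n$th. Aaronson [\emph{SIGACT News}, vol.~51, no.~3, pp.~32--54, 2020] lists this as an open problem, with the upper bounds $O(\log n)$ for prefix-free programs of $n$ bits and $O(n)$ for Turing machines of $n$ states. We solve the problem for prefix-free programs. If programs compete by running time, a constant number of bits suffices. If they compete by output, a constant number suffices when $n$ is known. When $n$ is not known, $f(n)+O(1)$ bits suffice for every optimal computer if and only if the recursive function $f$ satisfies $\sum_n2^{-f(n)}<\infty$. For Turing machines we solve the problem on average: the mean amount of advice for the first $N$ steps is $\log_2N+O(\log\log N)$ bits. The worst case for Turing machines remains open.
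\end{quotation}

\begin{quotation}
\noindent\textit{Key words\/}: algorithmic information theory, busy beaver function, halting problem, conditional program-size complexity, symmetry of information, Kraft inequality
\end{quotation}

\section{Introduction}

The busy beaver number $\BB(n)$, introduced by Rad\'o \cite{Rado}, is the largest number of steps that a halting two-symbol Turing machine with $n$ states makes on a blank tape. Knowing $\BB(n)$, one can decide which $n$-state machines halt. Algorithmic information theory has its own versions of this number, in which machines are replaced by programs for an \textit{optimal computer} $V$, that is, by the words of a universal prefix-free programming language. Among the halting programs of at most $n$ bits, we write $T_n$ for the largest running time and $B_n$ for the largest output.

None of these sequences is recursive, so passing from one term to the next requires advice. The amount of advice needed to compute $s$ from $z$ is measured by the conditional program-size complexity $H(s\mid z)$. Aaronson's survey \cite{A20} includes the following question of Chaitin among its open problems.

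\begin{problem}[Chaitin]\label{chaitin}
How many bits of advice are needed to compute the $(n+1)$st busy beaver number from the $n$th?
\qed
\end{problem}

The best bounds that we know of are those of the survey.

\begin{fact}[Aaronson \cite{A20}]\label{known}
For the busy beaver function of a universal prefix-free language, $O(\log n)$ bits of advice suffice. For $\BB$, $O(n)$ bits suffice.
\qed
\end{fact}

The sequences $T_n$ and $B_n$ bound each other after a constant shift of the index, and are usually treated as the same (see Andreev \cite{An}). For Problem~\ref{chaitin} they turn out to behave differently. We therefore divide the problem into three.

\begin{problem}\label{p-time}
Determine $H(T_{n+1}\mid T_n)$ and, more generally, $H(T_{n+k}\mid T_n)$.
\qed
\end{problem}

\begin{problem}\label{p-output}
Characterize the total recursive functions $f$ such that, for every optimal computer, $H(B_{n+1}\mid B_n)\le f(n)+O(1)$.
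\qed
\end{problem}

\begin{problem}\label{p-tm}
Determine the average size of $H(\BB(n+1)\mid\BB(n))$.
\qed
\end{problem}

Theorem~\ref{main1} solves Problem~\ref{p-time} up to an additive constant. In particular,
\[
  H(T_{n+1}\mid T_n)=O(1)
\]
for every optimal computer and every way of counting steps. This is reflected in a simple combinatorial fact: only boundedly many halting programs of length $n+1$ outlast all the shorter halting programs (Corollary~\ref{late}).

Theorem~\ref{main2} solves Problem~\ref{p-output}. The condition is $\sum_n2^{-f(n)}<\infty$. Thus $(1+\varepsilon)\log_2n+O(1)$ bits always suffice, while $\log_2n+O(1)$ bits do not suffice for some optimal computer. The whole cost lies in learning $n$: if $n$ is given, $O(1)$ bits are enough (Theorem~\ref{given-n}).

Theorem~\ref{main3} solves Problem~\ref{p-tm}. The average is $(1+o(1))\log_2n$, even over intervals that start at $n$ and are only slightly longer than $n/\log n$. Hence constant advice is impossible for Turing machines, while for most $n$ the advice needed is exponentially smaller than the bound in Fact~\ref{known}. We do not improve the bound $O(n)$ for \emph{every} $n$, and this part of Problem~\ref{chaitin} is left open.

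The three results have a common explanation. By the symmetry of information, the advice needed to pass from one term to the next is the difference of their complexities, provided that the complexity of the first term is supplied as well. In general it is expensive to learn $H(s)$ from $s$, as G\'acs \cite{G74} showed. We find that this extra cost is bounded for $T_n$, can be logarithmic for $B_n$, and nearly cancels from one step to the next for $\BB(n)$.

The proofs draw on the following earlier work. Tadaki \cite{T09} proved that $T_n$ has complexity $n+O(1)$ and determines $n$ up to boundedly many possibilities, and our first two results depend on this. The construction for the second result adapts the game proof of G\'acs's theorem given by Bauwens and Shen \cite{BS14}, who follow Kalinina. The third uses the introspective encoding of Ben-Amram and Petersen \cite{BP02}. Two related studies should also be mentioned. Vereshchagin and Shen \cite{VS17} count, with logarithmic precision, the simple strings that are enumerated after a busy beaver time. Andreev \cite{An} obtains criteria of Kraft type for comparing the growth rates of several busy beaver functions.

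Section~\ref{prelim} fixes the definitions. Sections~\ref{sec-time}, \ref{sec-output}, and \ref{sec-tm} treat $T_n$, $B_n$, and $\BB(n)$, in this order. The appendices prove two essentially known estimates in the form in which we use them.

\section{Preliminaries}\label{prelim}

\subsection{Basic notation}

We write $\N=\{0,1,2,\dots\}$ and $\N^+=\N\setminus\{0\}$. The length of a string $p\in\X$ is $|p|$. Strings and tuples are coded as natural numbers by fixed recursive bijections. Logarithms are to base two. The constant hidden in $O(\cdot)$ may depend on the computers and functions fixed in a statement, but not on its numerical variables.

\subsection{Algorithmic information theory}

The material of this subsection is standard; see \cite{C75,SUV}. A \textit{computer} is a partial recursive function $C\colon\X\to\N$ whose domain $\dom C$ is prefix-free. A computer $V$ is \textit{optimal} if every computer $C$ admits a constant $d$ such that each $p\in\dom C$ has a counterpart $q$ with $V(q)=C(p)$ and $|q|\le|p|+d$. The domain of an optimal computer is not recursive. We fix an optimal computer $U$ and put $H(s)=\min\{|p| : U(p)=s\}$. Then $H(C(p))\le|p|+O(1)$ for every computer $C$.

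The conditional complexity $H(s\mid z)$ is defined in the same way, using an optimal computer with an auxiliary input $z$. Here $z$ itself is given, not a shortest program for $z$. For every partial recursive $\Psi$, wherever it is defined, we have
\begin{gather}
  H(\Psi(u,z)\mid z)\le H(u\mid z)+O(1),\qquad
  H(s\mid z)\le H(s\mid\Psi(z))+O(1),\label{map}\\
  H(s,u\mid z)\le H(u\mid z)+H(s\mid u,z)+O(1).\label{chain}
\end{gather}
The corresponding statements without $z$ hold too. In particular, data of bounded complexity can be added to a condition or removed from it:
\begin{equation}\label{drop}
  \text{if }H(u\mid z)=O(1),\text{ then }H(s\mid u,z)=H(s\mid z)+O(1).
\end{equation}
We also have $H(m\mid z)\le H(m)+O(1)\le2\log(m+2)+O(1)$. The relation $H(s\mid z)\le m$ is recursively enumerable, and for every $z$,
\begin{equation}\label{kraft}
  \sum_s2^{-H(s\mid z)}\le1.
\end{equation}

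\begin{theorem}[symmetry of information; Levin and G\'acs \cite{G74}, Chaitin \cite{C75}]\label{sym}
For all $s,u,z$,
\begin{align*}
  H(s,u)&=H(u)+H(s\mid u,H(u))+O(1),\\
  H(s,u\mid z)&=H(u\mid z)+H(s\mid u,H(u\mid z),z)+O(1).
\end{align*}
\qed
\end{theorem}

\begin{theorem}[Kraft--Chaitin Theorem \cite{C75}]\label{KC}
Let $(\ell_1,s_1),(\ell_2,s_2),\dots$ be a recursive sequence of pairs of natural numbers with $\sum_i2^{-\ell_i}\le1$. Then there is a computer $C$ whose domain consists of distinct strings $p_1,p_2,\dots$ with $|p_i|=\ell_i$ and $C(p_i)=s_i$.
\qed
\end{theorem}

It follows that, for total recursive $f\colon\N^+\to\N$,
\begin{equation}\label{f-bound}
  \text{if }\sum_n2^{-f(n)}<\infty,\text{ then }H(n)\le f(n)+O(1).
\end{equation}

\subsection{Busy beaver numbers}

Let $V$ be an optimal computer, and let $n_V$ be the least length of a string in $\dom V$. Following Blum \cite{B67}, a \textit{step-counting function} for $V$ is a partial recursive function $t$ with $\dom t=\dom V$ for which the relation $t(p)=s$ is recursive. The running time of any Turing machine that computes $V$, and halts only on $\dom V$, is an example.

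\begin{definition}
For $n\ge n_V$ we put
\[
  T_n=\max\{t(p) : p\in\dom V,\ |p|\le n\},\qquad
  B_n=\max\{V(p) : p\in\dom V,\ |p|\le n\}.
\]
\qed
\end{definition}

From $n$ and any upper bound on $T_n$ one can list the strings of length at most $n$ in $\dom V$, and so compute $T_n$ and $B_n$.

In the definition of $\BB(n)$, a machine has $n$ states and one two-way infinite tape over $\{0,1\}$, initially filled with zeros. Each transition writes a symbol, moves the head left or right, and either enters a state or halts. Sending the halting transition to a new state that halts at once shows that $\BB(n+1)>\BB(n)$. So $n$ is the least number of states of a machine that halts in exactly $\BB(n)$ steps. Consequently,
\begin{equation}\label{back}
  n,\ \BB(1),\dots,\BB(n-1)\text{ can be computed from }\BB(n).
\end{equation}

\section{Advice for the longest running time}\label{sec-time}

Throughout this section $V$ is an optimal computer and $t$ is a step-counting function for $V$.

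\begin{theorem}[main result I]\label{main1}
For all $n\ge n_V$ and $k\in\N^+$,
\[
  H(T_{n+k}\mid T_n)=k+H(k\mid T_{n+k})+O(1).
\]
In particular, $H(T_{n+1}\mid T_n)=O(1)$.
\qed
\end{theorem}

The next corollary measures the term $H(k\mid T_{n+k})$ against recursive bounds.

\begin{corollary}\label{k-steps}
For a total recursive function $f\colon\N^+\to\N$, the following are equivalent:
\begin{enumerate}
\item $H(T_{n+k}\mid T_n)\le k+f(k)+O(1)$ for all $n\ge n_V$ and $k\in\N^+$.
\item $\sum_{k=1}^\infty2^{-f(k)}<\infty$.\qed
\end{enumerate}
\end{corollary}

For $k=1$ the advice can be described concretely.

\begin{corollary}\label{late}
There is a constant $c$ such that, for every $n\ge n_V$, at most $c$ strings $p\in\dom V$ satisfy $|p|=n+1$ and $t(p)>T_n$.
\qed
\end{corollary}

Indeed, someone who knows $n$ and $T_n$ needs only the number of these strings. He runs all programs of length $n+1$ until that many have halted in more than $T_n$ steps, and then knows $T_{n+1}$.

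\subsection{The proof of Theorem~\ref{main1}}

We need the following result.

\begin{theorem}[Tadaki \cite{T09}]\label{time}
For all $n\ge n_V$,
\begin{enumerate}
\item $H(T_n)=n+O(1)$, and
\item $H(n\mid T_n)=O(1)$.\qed
\end{enumerate}
\end{theorem}

Tadaki states (i) for the running time of a Turing machine and obtains (ii) within its proof. He credits related statements to Solovay and Chaitin. Appendix~\ref{app-time} gives a proof for an arbitrary step-counting function.

Together, the two parts say that $T_n$ reveals its own complexity. When $T_n$ is the condition, the symmetry of information therefore takes a simpler form.

\begin{lemma}\label{subtract}
For all $s\in\N$ and $n\ge n_V$, we have $H(s\mid T_n)=H(s,T_n)-n+O(1)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{time}, a bounded number of bits yields $n$ from $T_n$, and a bounded number more yields $H(T_n)$ from $n$. So $H(H(T_n)\mid T_n)=O(1)$. By Theorem~\ref{sym} and \eqref{drop},
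\[
  H(s,T_n)=H(T_n)+H(s\mid T_n,H(T_n))+O(1)=n+H(s\mid T_n)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Put $m=n+k$. Applying Lemma~\ref{subtract} once with the condition $T_n$ and once with the condition $T_m$, we get
\[
  H(T_m\mid T_n)+n=H(T_m,T_n)+O(1)=H(T_n\mid T_m)+m+O(1).
\]
It remains to show that $H(T_n\mid T_m)=H(k\mid T_m)+O(1)$. By Theorem~\ref{time}(ii) and \eqref{drop}, we may add $m$ to the condition on both sides.

Suppose then that $T_m$ and $m$ are given. From $k$ we compute $n=m-k$, and then $T_n$, because $T_m$ is an upper bound on $T_n$. Conversely, from $T_n$ and a bounded number of bits we obtain $n$, by Theorem~\ref{time}(ii), and hence $k=m-n$. The two inequalities now follow from \eqref{map} and \eqref{chain}.

For $k=1$ we have $H(k\mid T_{n+k})=O(1)$, which gives the last assertion.
\end{proof}

\subsection{The proofs of Corollaries~\ref{k-steps} and \ref{late}}

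\begin{proof}[Proof of Corollary~\ref{k-steps}]
If (ii) holds, then $H(k\mid T_{n+k})\le f(k)+O(1)$ by \eqref{f-bound}, and (i) follows from Theorem~\ref{main1}.

If (i) holds, Theorem~\ref{main1} gives a constant $c$ such that $H(k\mid T_m)\le f(k)+c$ whenever $1\le k\le m-n_V$. By \eqref{kraft} with $z=T_m$, we have $\sum_{k=1}^{m-n_V}2^{-f(k)}\le2^c$. Letting $m\to\infty$ gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{late}]
Define a computer $C$ with $\dom C=\dom V$ by
\[
  C(p)=\bigl(p,\ \max\{t(q) : q\in\dom V,\ |q|<|p|,\ t(q)\le t(p)\}\bigr),
\]
where $\max\emptyset=0$. This function is partial recursive because the relation $t(q)=s$ is recursive. If $|p|=n+1$ and $t(p)>T_n$, then $C(p)=(p,T_n)$, so $H(p,T_n)\le n+O(1)$. By Lemma~\ref{subtract}, $H(p\mid T_n)\le c_0$ for a constant $c_0$. By \eqref{kraft}, there are at most $2^{c_0}$ such strings $p$.
\end{proof}

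\section{Advice for the largest output}\label{sec-output}

\begin{theorem}[main result II]\label{main2}
For a total recursive function $f\colon\N^+\to\N$, the following are equivalent:
\begin{enumerate}
\item For every optimal computer $V$ there is $c\in\N$ such that $H(B_{n+1}\mid B_n)\le f(n)+c$ for all $n\ge n_V$.
\item $\sum_{n=1}^\infty2^{-f(n)}<\infty$.\qed
\end{enumerate}
\end{theorem}

We derive this from the next two theorems.

\begin{theorem}\label{given-n}
For every optimal computer $V$ and all $n\ge n_V$, we have $H(B_{n+1}\mid B_n,n)=O(1)$.
\qed
\end{theorem}

\begin{theorem}\label{bad}
Let $f\colon\N^+\to\N$ be total recursive with $\sum_{n=1}^\infty2^{-f(n)}=\infty$. Then there is an optimal computer $V$ for which
\[
  \limsup_{n\to\infty}\bigl(H(B_{n+1}\mid B_n)-f(n)\bigr)=\infty.
\]
\qed
\end{theorem}

By Theorem~\ref{given-n} and \eqref{chain}, $H(B_{n+1}\mid B_n)\le H(n)+O(1)$. With \eqref{f-bound}, this proves (ii) $\Rightarrow$ (i) in Theorem~\ref{main2}. Theorem~\ref{bad} is the contrapositive of (i) $\Rightarrow$ (ii).

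Note that the list $B_{n_V},\dots,B_n$ determines $n$. So Theorem~\ref{given-n} also shows that $O(1)$ bits suffice when all the earlier values are known.

\begin{remark}
The conclusion of Theorem~\ref{bad} depends on the choice of $V$. Let $t(p)$ be the sum of $U(p)$ and the running time of $U$ on $p$. This is a step-counting function for $U$ with $t(p)\ge U(p)$. Define an optimal computer $V$ by $V(0p)=U(p)$ and $V(1p)=t(p)$. The number $B_n$ of $V$ equals the number $T_{n-1}$ of $U$ and $t$. For this $V$, Theorem~\ref{main1} gives $H(B_{n+1}\mid B_n)=O(1)$.
\qed
\end{remark}

\subsection{The proof of Theorem~\ref{given-n}}

\begin{proof}[Proof of Theorem~\ref{given-n}]
The number $B_n$ is the output of a $V$-program of length at most $n$, so $H(B_n)\le n+O(1)$. The number $B_n+1$ is not the output of such a program. Since $V$ is optimal, $H(B_n+1)\ge n-O(1)$, and by \eqref{map} the same bound holds for $H(B_n)$. Thus
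\begin{equation}\label{HB}
  H(B_n)=n+O(1).
\end{equation}

Fix a step-counting function for $V$. Both $B_n$ and $B_{n+1}$ can be computed from $T_{n+1}$ and $n$. By the two parts of Theorem~\ref{time},
\[
  H(B_{n+1},B_n)\le H(T_{n+1},n)+O(1)\le n+O(1).
\]
Theorem~\ref{sym} and \eqref{HB} now give $H(B_{n+1}\mid B_n,H(B_n))=O(1)$. By \eqref{HB} again, $H(B_n)$ is obtained from $n$ with a bounded number of bits, and the theorem follows.
\end{proof}

\subsection{The proof of Theorem~\ref{bad}}

The idea is to make a single number $N$ serve as $B_n$ for smaller and smaller $n$, each time with a different value of $B_{n+1}$. By \eqref{kraft}, these values cannot all be simple given $N$. Other programs may produce a larger output and force us to start again, but the cost of doing so can be charged to those programs.

\begin{proof}[Proof of Theorem~\ref{bad}]
Since the series diverges, we can compute intervals of integers $I_j=[l_j,r_j]$ for $j\in\N^+$ such that
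\begin{equation}\label{intervals}
  l_1=6,\qquad l_{j+1}=r_j+5,\qquad\sum_{n\in I_j}2^{-f(n)-j}>1.
\end{equation}

\medskip\noindent\textit{The construction.}
We generate a recursive sequence of \textit{requests} $(\ell,s)$. Such a request has \textit{length} $\ell$, \textit{value} $s$, and \textit{weight} $2^{-\ell}$. Requests are issued by processes $P_0,P_1,P_2,\dots$. The process $P_0$ enumerates $\dom U$ without repetition and issues $(|p|+6,U(p))$ for each $p\in\dom U$. Its requests have total weight at most $2^{-6}$.

For $j\ge1$, the process $P_j$ works in \textit{rounds}. A round has a fixed \textit{base} $N\in\N$ and a current \textit{level} $n\in I_j$. Whenever the round enters a level $n$, the process issues the two requests
\[
  (n,\,N)\qquad\text{and}\qquad(n+1,\,N+n).
\]
The rules are as follows.
\begin{itemize}
\item To open a round, $P_j$ chooses $N$ larger than the values of all requests issued so far, and enters level $r_j$.
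\item At level $n$, it waits until the inequality
\begin{equation}\label{wait}
  H(N+n\mid N)\le f(n)+j
\end{equation}
is enumerated, and then enters level $n-1$.
\item The round is \textit{cancelled} as soon as a process other than $P_j$ issues a request of length at most $n+1$, where $n$ is the current level.
\end{itemize}
At stage $\sigma=1,2,\dots$, the process $P_0$ issues its next request, and then each of $P_1,\dots,P_\sigma$ takes a turn. A process with no round in progress opens one. A process with a round in progress descends one level if \eqref{wait} appears within $\sigma$ steps of enumeration, and otherwise does nothing.

A round never descends below $l_j$. If it did, \eqref{wait} would hold for all $n\in I_j$ with the same $N$. The numbers $N+n$ are distinct, so \eqref{intervals} would contradict \eqref{kraft} with $z=N$. The construction is therefore well defined.

\medskip\noindent\textit{The total weight.}
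Stop the construction after any stage, and let $w<\infty$ be the total weight of the requests issued so far by the processes $P_j$ with $j\ge1$. A round whose latest level is $n$ has issued requests of total weight less than
\[
  \sum_{i\ge n}\bigl(2^{-i}+2^{-i-1}\bigr)=3\cdot2^{-n}.
\]
Rounds of different processes are at different levels, since the intervals $I_j$ are disjoint. Hence any set of rounds that belong to different processes, and whose latest levels are all at least $a$, has total weight at most
\begin{equation}\label{geometric}
  \sum_{n\ge a}3\cdot2^{-n}=6\cdot2^{-a}.
\end{equation}
In particular, the rounds in progress have total weight at most $6\cdot2^{-6}$.

We charge each cancelled round to the request that cancelled it. A request of length $\ell$ cancels at most one round of each process. There are two cases.
\begin{itemize}
\item The request is issued by $P_0$. The rounds it cancels are at levels at least $\ell-1$. By \eqref{geometric}, it is charged at most $12\cdot2^{-\ell}$.
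\item The request is issued by $P_i$ with $i\ge1$, so that $l_i\le\ell\le r_i+1$. It cancels no round of a process $P_j$ with $j<i$, because $r_j+1<l_i$. The rounds of processes $P_j$ with $j>i$ are at levels at least $r_i+5\ge\ell+4$. By \eqref{geometric}, it is charged at most $\frac38\cdot2^{-\ell}$.
\end{itemize}
Adding up, we find
\[
  w\le6\cdot2^{-6}+12\cdot2^{-6}+\tfrac38w,
\]
so $w\le9/20$. Thus all the requests together have weight at most $9/20+2^{-6}<1$.

Let $V$ be the computer that Theorem~\ref{KC} provides for these requests. It is optimal, because the requests of $P_0$ reproduce every output of $U$ with six extra bits. The number $B_n$ of $V$ is the largest value of a request of length at most $n$.

\medskip\noindent\textit{The outcome.}
Fix $j\ge1$. Every round of $P_j$ issues a request of length $r_j$, and the total weight is finite, so $P_j$ opens only finitely many rounds. Its last round is never cancelled, since a cancelled round is always followed by another. Let $N$ be the base of this round and $n\in I_j$ its final level. The process waits forever at level $n$, so \eqref{wait} is false.

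Consider the requests of length at most $n+1$. Those issued before the last round have values smaller than $N$. No other process issues such a request during the round: the level of the round is always at least $n$, so the request would cancel it. The ones that $P_j$ issues during the round are $(n,N)$, $(n+1,N+n)$, and, if $n<r_j$, also $(n+1,N)$. Therefore $B_n=N$ and $B_{n+1}=N+n$, and
\[
  H(B_{n+1}\mid B_n)>f(n)+j.
\]
As every interval $I_j$ contains such an $n$, the theorem follows.
\end{proof}

\section{Advice for Turing machines}\label{sec-tm}

We write $\Delta_n=H(\BB(n+1)\mid\BB(n))$.

\begin{theorem}[main result III]\label{main3}
For all integers $n\ge4$ and $k$ with $1\le k\le n$,
\[
  \sum_{i=n}^{n+k-1}\Delta_i=k\log n+O(n+k\log\log n).
\]
\qed
\end{theorem}

The case $k=1$ is the bound $O(n)$ of Fact~\ref{known}. The main term dominates as soon as $k$ grows faster than $n/\log n$.

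\begin{corollary}\label{average}
\begin{enumerate}
\item For $N\ge4$, we have $\frac1N\sum_{n=1}^N\Delta_n=\log N+O(\log\log N)$.
\item If $g(n)\to\infty$, then $\Delta_n\le g(n)\log n$ for all $n$ in a set of asymptotic density one.
\item For every $\varepsilon>0$, we have $\Delta_n\ge(1-\varepsilon)\log n$ for infinitely many $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main3} to the parts of $[4,N]$ that lie in the intervals $[2^j,2^{j+1})$. The main terms add up to $N\log N+O(N)$ and the error terms to $O(N\log\log N)$. This proves (i), and (iii) follows from (i).

For (ii), the sum of the $\Delta_n$ over $[2^j,2^{j+1})$ is $O(j2^j)$. So the number of $n$ in this interval with $\Delta_n>g(n)\log n$ is $O(2^j/G_j)$, where $G_j$ is the minimum of $g$ on the interval. Since $G_j\to\infty$, these $n$ form a set of density zero.
\end{proof}

\subsection{The proof of Theorem~\ref{main3}}

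The first ingredient is the complexity of $\BB(n)$ itself.

\begin{theorem}\label{HBB}
$H(\BB(n))=n\log n+O(n)$.
\qed
\end{theorem}

This is essentially known from the work of Ben-Amram and Petersen \cite{BP02}; see also \cite{A20}. A proof is given in Appendix~\ref{app-HBB}.

Theorem~\ref{HBB} and the symmetry of information already bound the average of $\Delta_n$ by $O(\log n)$. To find the constant we must deal with the cost of learning $H(\BB(n))$ from $\BB(n)$. The obvious bound on this cost is of order $\log n$ at every step, the same order as the main term. The next lemma shows that the cost telescopes. Put
\[
  x_i=\BB(i),\qquad h_i=H(x_i),\qquad
  \delta_i=H(x_{i+1}\mid x_i,h_i),\qquad\psi_i=H(h_i\mid x_i).
\]

\begin{lemma}\label{telescope}
For all $i\in\N^+$,
\begin{enumerate}
\item $\delta_i=h_{i+1}-h_i+O(1)$,
\item $\delta_i-O(1)\le\Delta_i\le\delta_i+\psi_i+O(1)$, and
\item $\Delta_i\le\delta_i+\psi_i-\psi_{i+1}+2\log(\delta_i+2)+2\log(\Delta_i+2)+O(1)$.
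\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{back}, $x_i$ can be computed from $x_{i+1}$, so $H(x_{i+1},x_i)=h_{i+1}+O(1)$. Part (i) is then Theorem~\ref{sym}. Part (ii) follows from \eqref{map} and \eqref{chain}.

For (iii), put $e_i=H(h_i\mid x_{i+1},\Delta_i,x_i)$. We estimate $H(h_i,x_{i+1}\mid x_i)$ in two ways. By Theorem~\ref{sym} with $s=h_i$, $u=x_{i+1}$, and $z=x_i$, it equals $\Delta_i+e_i+O(1)$. By \eqref{chain}, describing $h_i$ first and $x_{i+1}$ second, it is at most $\psi_i+\delta_i+O(1)$. Hence
\begin{equation}\label{two-ways}
  \Delta_i\le\delta_i+\psi_i-e_i+O(1).
\end{equation}

Now suppose that $x_{i+1}$ is given. We can compute $x_i$ from it. A description of $\Delta_i$, followed by $e_i$ further bits, yields $h_i$. By (i), a description of $\delta_i$ and a bounded number of further bits then yield $h_{i+1}$. Thus
\[
  \psi_{i+1}\le e_i+2\log(\Delta_i+2)+2\log(\delta_i+2)+O(1).
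\]
Substituting the resulting lower bound on $e_i$ into \eqref{two-ways} proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
All sums below run over $n\le i<n+k$. Since $k\le n$,
\[
  (n+k)\log(n+k)-n\log n=k\log n+O(k).
\]
By Lemma~\ref{telescope}(i) and Theorem~\ref{HBB}, therefore,
\begin{equation}\label{sum-delta}
  \sum\delta_i=h_{n+k}-h_n+O(k)=k\log n+O(n).
\end{equation}
The first inequality of Lemma~\ref{telescope}(ii) now gives $\sum\Delta_i\ge k\log n-O(n)$, which is the required lower bound.

For the upper bound, note that $\psi_i\le2\log(h_i+2)+O(1)=O(\log n)$ for $n\le i\le2n$. By \eqref{sum-delta} and Lemma~\ref{telescope}(ii), both $\sum\delta_i$ and $\sum\Delta_i$ are $O(k\log n+n)$. Let $a_i$ stand for either $\delta_i$ or $\Delta_i$. The mean of the numbers $a_i+2$ is $O(\log n+n/k)$, and hence $O((n/k)\log n)$. By the concavity of the logarithm,
\begin{equation}\label{jensen}
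  \sum\log(a_i+2)\le k\log\log n+k\log(n/k)+O(k)\le k\log\log n+O(n).
\end{equation}
Finally, we sum Lemma~\ref{telescope}(iii). The terms $\psi_i-\psi_{i+1}$ add up to $\psi_n-\psi_{n+k}=O(\log n)$. With \eqref{sum-delta} and \eqref{jensen} we obtain
\[
  \sum\Delta_i\le k\log n+O(n+k\log\log n).\qedhere
\]
\end{proof}

\begin{remark}
By Lemma~\ref{telescope}(i) and (ii), $\Delta_n=h_{n+1}-h_n+O(\log n)$. So the question left open, whether $\Delta_n=O(\log n)$ for every $n$, is equivalent to asking whether one more state always raises $H(\BB(n))$ by at most $O(\log n)$. The error term of Theorem~\ref{HBB} is too large to decide this.
\qed
\end{remark}

\appendix

\section{The proof of Theorem~\ref{time}}\label{app-time}

\begin{proof}[Proof of Theorem~\ref{time}]
The function $t$ is itself a computer, because $\dom t=\dom V$ is prefix-free. Hence
\begin{equation}\label{t-upper}
  H(t(p))\le|p|+O(1)\qquad\text{for all }p\in\dom V,
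\end{equation}
and in particular $H(T_n)\le n+O(1)$.

For the lower bound, define a computer $C$ with $\dom C=\dom U$ as follows: $C(p)$ is the least natural number that is not of the form $V(q)$ with $|q|\le2|p|$ and $t(q)\le U(p)$. Let $d$ be the constant that the optimality of $V$ gives for $C$. Let $p$ be a shortest $U$-program for $T_n$, and choose $q$ with $V(q)=C(p)$ and $|q|\le|p|+d$.

If $|p|\ge d$, then $|q|\le2|p|$, so the definition of $C$ forces $t(q)>U(p)=T_n$. This implies $|q|>n$, and therefore $H(T_n)=|p|>n-d$.

The case $|p|<d$ occurs for only finitely many $n$. Indeed, only finitely many numbers have complexity less than $d$, while $T_n$ is non-decreasing and unbounded. (If $t$ were bounded, $\dom V$ would be recursive.) This proves (i).

For (ii), let $\ell(s)=\min\{|p| : t(p)=s\}$. This function is partial recursive because the relation $t(p)=s$ is recursive. Clearly $\ell(T_n)\le n$. By \eqref{t-upper} and (i), $\ell(T_n)\ge H(T_n)-O(1)\ge n-O(1)$. So $n$ can be computed from $T_n$ and the bounded number $n-\ell(T_n)$.
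\end{proof}

\section{The proof of Theorem~\ref{HBB}}\label{app-HBB}

\begin{proof}[Proof of Theorem~\ref{HBB}]
For the upper bound, take an $n$-state machine that halts in $\BB(n)$ steps. Since $\BB$ is strictly increasing, all its states are reachable from the initial state in its transition graph. Number the states in the order in which a breadth-first search discovers them, and list the $2n$ transitions in the order in which the search examines them. For each transition, four bits record the symbol written, the direction, and whether the transition halts, discovers a new state, or leads to a state already discovered. Only in the last case must the target be named, which takes $\lceil\log n\rceil$ bits. Exactly $n-1$ transitions discover a new state, so at most $n+1$ targets are named. Together with a description of $n$, this describes the machine, and hence $\BB(n)$, in $n\log n+O(n)$ bits.

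For the lower bound we use a simple form of introspective encoding. Let $m\ge2$, and let $w$ be a string of length $m\lfloor\log m\rfloor$. Cut $w$ into $m$ blocks of equal length and read them as numbers $a_0,\dots,a_{m-1}<m$. We build a machine from $m$ \textit{data states} $q_0,\dots,q_{m-1}$ and a \textit{controller} with $c$ states, where the controller does not depend on $m$ or $w$. One state of the controller is called $q_m$.

Every transition of a data state writes $1$ and moves right. On reading $0$, the state $q_i$ goes to $q_{i+1}$. On reading $1$, it goes to $q_{a_i}$.

The controller keeps its working memory to the left of a fixed cell containing $0$, the \textit{separator}. To make a query, it writes a word just to the right of the separator, followed by zeros, and enters $q_0$ on the first cell of that word. The data states then write a block of ones and return control in state $q_m$. The controller walks left across the block to the separator, measures the block, and erases it. The lengths it observes are as follows.
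\begin{itemize}
\item If the word is empty, the block has length $m$.
\item If the word is $0^i1$ with $i<m$, the block has length $i+1+m-a_i$.
\end{itemize}
In this way the controller learns $m$, then all the $a_i$, and so $w$. It then simulates $U$ on all prefixes of $w$ in parallel. If one of them halts with output $s$, the controller runs for more than $s$ further steps and halts. All of this is one fixed algorithm, so a fixed number $c$ of states suffices.

If $H(s)\le m\lfloor\log m\rfloor$, we can choose $w$ to begin with a $U$-program for $s$, and then $\BB(m+c)>s$. This is impossible for $s=\BB(m+c)$. Hence $H(\BB(m+c))>m\lfloor\log m\rfloor$, and taking $m=n-c$ gives $H(\BB(n))\ge n\log n-O(n)$.
\end{proof}

\end{document}
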